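# The Optimal Rate of OLE Combiners and Correlation Extractors over Large Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Combiners and correlation extractors turn leaky instances of oblivious linear evaluation (OLE) over $\mathbb F_q$ into secure ones. The case $q=2$ is oblivious transfer (OT). Their rate is the number of secure instances produced per instance consumed. Constructions based on packed secret sharing lose a factor of two even when almost nothing leaks, while the known upper bounds tend to one. We show that this factor is unavoidable over large fields. If a protocol tolerates the leakage of just one instance at an unknown position, then its rate is at most $1/2+2/\log_2 q$, up to a term that vanishes with the statistical error. The protocol may be nonlinear and may use any amount of interaction and randomness. Consequently, over sufficiently large fields, $n$ single-use candidates, of which $t_A$ may leak to one party and $t_B$ to the other, yield exactly $\lfloor (n-t_A-t_B+1)/2\rfloor$ secure instances whenever $1\le t_A+t_B<n$. For correlation extractors with total leakage fraction $0<\tau<1$, the capacity is $(1-\tau)/2\pm O(1/\log q)$. For OT we prove that one leak limits the rate to $0.806$, although we do not determine the optimal constant. Over every field, the capacity is discontinuous at zero leakage.

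## 1 Introduction

In oblivious linear evaluation, Alice holds $a,b\in\mathbb F_q$ and Bob holds $x\in\mathbb F_q$. Bob learns $ax+b$, and neither party learns anything more. Random instances can be prepared in advance and later spent on general secure computation [1–3]. The protocols that spend them are unconditionally secure, provided that the instances have stayed secret.

Two models address instances that have not stayed secret. A *combiner* [4–9] draws on several candidate implementations, some of which may reveal their inputs to the adversary. A *correlation extractor* [10–13] starts from stored instances, of which the adversary may have learned any function with a short output. In neither model does the honest party know what has leaked.

The main measures of performance are the leakage tolerated and the rate. The first is well understood [5, 8, 11]. For the second, positive constant rates were obtained by Harnik, Ishai, Kushilevitz and Nielsen [6] for combiners, and by Ishai, Kushilevitz, Ostrovsky and Sahai [10] for extractors. The best constant has remained undetermined. The known constructions do not exceed rate $1/2$. To our knowledge, no earlier converse excludes rates approaching $1$ as the leakage fraction tends to zero. Can a small leak be repaired at a small cost, as it can for a shared secret key? If not, what is the cost? We answer these questions as follows.

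1. **A Single Leak.** Theorem 1 in Section 4 bounds the rate of every protocol that tolerates one leaked instance. The bound is below $0.83$ for every field, is below $0.806$ for OT, and tends to $1/2$ as $q$ grows.

2. **Combiners.** Theorem 2 in Section 5 extends the bound to all leakage thresholds. Over large fields, packed secret sharing turns out to be exactly optimal among single-use combiners.

3. **Correlation Extractors.** Theorem 3 in Section 6 determines the whole tradeoff between rate and leakage, up to an additive $O(1/\log q)$.

The converses are the new contribution. The matching constructions use known techniques, and we prove them in the form needed for the comparison.

## 2 Packed Sharing, Monotones, Resampling

### 2.1 Constructions: Packed Sharing

High-rate combiners [3, 6, 7] rest on the packed secret sharing of Franklin and Yung [14] or its algebraic-geometric version [15]. Suppose that $L$ products $u_jv_j$ are wanted, and that one of Alice's inputs to the candidates may leak. Bob places the $v_j$ at $L$ fixed points of a polynomial $f_v$ of degree less than $L$. Alice places the $u_j$ in a polynomial $f_0$ in the same way. She then adds a mask $z\Delta$, where $z$ is a random scalar and $\Delta$ has degree $L$ and vanishes at those points. The candidates evaluate

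$$(f_0+z\Delta)f_v=f_0f_v+z\Delta f_v .$$

The desired products occupy the $L$ dimensions of the remainder modulo $\Delta$. The mask has only one dimension, but its product with $f_v$ fills $L$ further dimensions with interference. Thus $2L$ evaluations are used. Dimension counts of this kind are standard for linear multiplicative secret sharing. They do not apply to general protocols.

### 2.2 Earlier Converses: Monotones

Beaver [16] showed that OT cannot be extended with perfect security. The monotones of Wolf and Wullschleger [17], their statistical versions [18], and the region of tension [19] give general bounds by comparing the source correlation with the target. Once the leaked instances are removed, these methods bound the number of outputs by the number of instances that remain. No argument that fixes the leaked positions can do better, because parties who knew the positions could discard them. The negative results in [8, 9] concern the production of a single OT, rather than the rate.

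### 2.3 The New Converse: Resampling

We draw a second view for Alice that is consistent with her input and with everything Bob has seen. This is a conditional copy in the sense of Zhang and Yeung [20]. An OLE instance gives Alice a line and Bob a point on it. Wherever Alice's two views contain different lines, their intersection identifies Bob's point. Wherever they contain the same line, tolerance to leakage implies that Bob nearly knew that line already. We show that the two views therefore nearly determine Bob's input. The information that they gain about it must come from correlation that the protocol left unused, which plays the part of the interference in Section 2.1.

Table 1 compares the bounds.

| Problem | Achievable | Bound from monotones | Bound in this paper |
|---|---|---|---|
| Single-use OLE combiner, $\log q\ge 5n$ (outputs) | $\lfloor\frac{n-t+1}{2}\rfloor$ | $n-t$ | $\lfloor\frac{n-t+1}{2}\rfloor$ |
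| OLE extractor (rate) | $\frac{1-\tau}{2}-O(\frac1{\log q})$ | $1-\tau$ | $(\frac12+\frac{2}{\log q})(1-\tau)$ |
| OT, one leak to Bob (asymptotic rate) | $\frac12$ | $1$ | $0.806$ |

*Table 1: Bounds for vanishing error, with $t=t_A+t_B\ge1$ and $\tau=\tau_A+\tau_B>0$.*

Section 3 defines the problems. Sections 4, 5 and 6 treat a single leak, combiners and extractors. Section 7 lists what remains open, and Appendix A extends the converses to malicious adversaries.

*Notation:* Logarithms are binary, $h$ is the binary entropy function, and $[N]=\{1,\dots,N\}$. For $S\subseteq[N]$, the complement is $\bar S$, and $A_S=(A_k)_{k\in S}$. Statistical distance is written $\|\cdot\|$, and $\approx_\epsilon$ means distance at most $\epsilon$. The symbol $*$ denotes the coordinatewise product.

## 3 Problem Statement

### 3.1 Protocols from OLE Instances

A *line* $(a,b)\in\mathbb F_q^2$ consists of the points $(x,ax+b)$. An *instance* gives Alice a uniformly random line and Bob a uniformly random point on it. The parties hold $N$ independent instances. Alice's lines are $A=(A_1,\dots,A_N)$, and Bob's points are $B=(B_1,\dots,B_N)$.

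Alice's input is a tuple $U$ of $L$ lines $U_j=(u_j,w_j)$. Bob's input is $\mathbf v\in\mathbb F_q^L$. He wants the tuple $V$ of points $V_j=(v_j,u_jv_j+w_j)$. We take $U$ and $\mathbf v$ to be independent and uniform. This only strengthens the converses, and the constructions work for all inputs.

Let $X$ consist of $U$, $A$ and Alice's coins. Let $Y$ consist of $\mathbf v$, $B$ and Bob's coins. The parties exchange messages, each a function of the sender's data and the earlier messages. The transcript is $\Pi$. All variables are finite, with no bound on their size. From $(Y,\Pi)$, Bob computes an estimate $\hat V$ of $V$ whose first coordinates are $\mathbf v$.

A *leak* is a function $\phi=\phi(A,B)$. The protocol *tolerates $\phi$ to Alice* if some randomized map $\mathrm{Sim}_A$ satisfies (1). It *tolerates $\phi$ to Bob* if some randomized map $\mathrm{Sim}_B$ satisfies (2).

$$\big(U,\mathbf v,(X,\Pi,\phi)\big)\approx_\epsilon\big(U,\mathbf v,\mathrm{Sim}_A(U)\big),\tag{1}$$

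$$\big(U,\mathbf v,(Y,\Pi,\phi)\big)\approx_\epsilon\big(U,\mathbf v,\mathrm{Sim}_B(V)\big).\tag{2}$$

The protocol is *$\epsilon$-secure* if $\Pr(\hat V\ne V)\le\epsilon$ and both conditions hold for constant $\phi$. Its rate is $L/N$.

Two standard reductions [2, 21] show that this model is general.

*Calls.* An instance $(a,b),(x,y)$ implements a call with chosen inputs $(u,w)$ and $v$. Bob sends $v-x$. Alice replies with $u-a$ and $w+a(v-x)-b$. Bob adds $y+(u-a)v$ to the last value and obtains $uv+w$. This is perfectly secure, and leaking the instance amounts to leaking the inputs of the call. Since $b=(-x)a+y$, the same instance can also serve in the opposite direction. The model therefore covers adaptive calls in either direction. It also covers protocols that output random instances.

*Symmetry.* Running a protocol on uniform inputs produces $L$ fresh instances, which can be used in the opposite direction. This exchanges the roles of Alice and Bob and at most doubles $\epsilon$.

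### 3.2 Combiners

There are $n$ candidates, each supplying $m$ instances. An $(n,m,t_A,t_B,\epsilon)$ *combiner* is an $\epsilon$-secure protocol that tolerates the leakage of all instances of any $t_A$ candidates to Alice, and of any $t_B$ candidates to Bob. It is *single-use* if $m=1$.

### 3.3 Correlation Extractors

An $(n,\tau_A,\tau_B,\epsilon)$ *extractor* is an $\epsilon$-secure protocol on $n$ instances. It must tolerate every leak to Alice that takes at most $q^{\tau_An}$ values, and every leak to Bob that takes at most $q^{\tau_Bn}$ values. The *capacity* $\mathsf C_q(\tau_A,\tau_B)$ is the supremum of $\liminf L/n$ over sequences of extractors with $n\to\infty$ and $\epsilon\to0$.

## 4 The Cost of a Single Leak

### 4.1 A Single Leak: Main Result

Set $c_2=8/3$, and $c_q=2q-1$ for $q>2$. Define

$$\rho_q=\min\left\{\frac12+\frac{2}{\log q},\ \ \frac13+\frac{\log c_q}{3\log q}\right\}.\tag{3}$$

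**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $\epsilon\le1/C$. Suppose that an $\epsilon$-secure protocol with $N$ instances and $L$ outputs tolerates the leak $A_k$ to Bob, for each $k\in[N]$ separately. Then*

$$L\le\big(\rho_q+C\,h(\epsilon)\big)N.$$

### 4.2 Observations

1. We have $\rho_2=\frac13\log\frac{16}{3}<0.806$, and $\rho_q<0.83$ for every $q$. For $q\ge2^{128}$ we have $\rho_q<0.516$.

2. Rate $1/2$ is achievable over every field. Alice splits each input line into two random additive shares, and Bob evaluates both at his input. So the limit $\rho_q\to1/2$ cannot be improved.

3. The error term does not depend on $N$ or $q$. Even a small constant error does not restore rate one.

4. The hypothesis concerns one instance at a time, and nothing leaks to Alice.

### 4.3 Proof of Theorem 1

We need four lemmas. The first two are standard.

**Lemma 1** ([18, Lemma 1]). *Suppose that $(S,T)\approx_\epsilon(S',T')$ with $\epsilon\le1/2$, and that $S,S'$ lie in a set of size $M$. Then $|H(S|T)-H(S'|T')|\le\epsilon\log M+h(\epsilon)$.*

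**Lemma 2.** *Every protocol satisfies $I(X;Y|\Pi)\le N\log q$. For each fixed $S\subseteq[N]$, the variables $X$ and $Y$ are independent given*

$$T_S=(B_S,A_{\bar S},\Pi).$$

*Proof.* Initially $I(X;Y)=N\log q$. Given the earlier messages, each message is a function of $X$ alone or of $Y$ alone. Conditioning on it therefore cannot increase the mutual information.

Given $\Pi$, the joint law of $(X,Y)$ has the form $\alpha(X)\beta(Y)\prod_k\mathbf 1[B_k\in A_k]$. Once one of $A_k,B_k$ is fixed for every $k$, each factor depends on only one of $X,Y$. ∎

The next lemma is an entropy form of the fact that two distinct lines share at most one point. It is in the spirit of the Kővári–Sós–Turán bound [22]. Related uses of lines and points in information inequalities appear in [23].

**Lemma 3.** *Let $U$ be a random tuple of $L$ lines, and let $V$ be a random tuple of points with $V_j\in U_j$. Their joint distribution is arbitrary. For every random variable $W$,*

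$$H(U|V,W)+H(V|U,W)\le I(U;V|W)+L\log(2q-1).\tag{4}$$

*If $L=1$, the last term may be replaced by $\log c_q$.*

*Proof.* By averaging, we may take $W$ constant. Draw $\tilde U$ from the law of $U$ given $V$, independently of $U$ given $V$. Let $\kappa_j=\Pr(\tilde U_j=U_j)$. Exactly $q$ lines pass through a point, so

$$H(U|V)=H(U|V,\tilde U)\le\sum_j\big[h(\kappa_j)+(1-\kappa_j)\log(q-1)\big].$$

If $\tilde U_j\ne U_j$, the two lines determine $V_j$. Also,

$$I(V;\tilde U|U)=H(\tilde U|U)-H(\tilde U|V)\le I(U;V).$$

Hence

$$H(V|U)=I(V;\tilde U|U)+H(V|U,\tilde U)\le I(U;V)+\sum_j\kappa_j\log q.$$

Jensen's inequality gives $h(\kappa)+(1-\kappa)\log(q-1)+\kappa\log q\le\log(2q-1)$. Adding the two entropy bounds proves (4).

Now let $q=2$ and $L=1$. Write $p$ for the relevant probability mass functions. Jensen's inequality followed by Hölder's inequality gives

$$
\begin{aligned}
H(U|V)+H(V|U)-I(U;V)&=3\,\mathbb E\log\frac{p(U)^{2/3}p(V)^{2/3}}{p(U,V)}\\
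&\le3\log\sum_\ell p(\ell)^{2/3}\sum_{P\in\ell}p(P)^{2/3}\\
&\le\log\sum_\ell\Big(\sum_{P\in\ell}p(P)^{2/3}\Big)^3 .
\end{aligned}
$$

Let $s^3$ and $t^3$ be the probabilities of the two points of a line. Then

$$\tfrac43(s^6+t^6)+\tfrac{16}3s^3t^3-(s^2+t^2)^3=\tfrac13(s-t)^4(s^2+4st+t^2)\ge0.$$

Each point lies on two lines, and each pair of points lies on at most one. The sum over $\ell$ is therefore at most $\frac83\big(\sum_Pp(P)\big)^2=\frac83$. ∎

For the rest of the proof, put $\eta=h(\epsilon)(N+L)\log q$. We write $E\lesssim F$ for $E\le F+O(\eta)$, with an absolute implied constant. We use $\epsilon\le h(\epsilon)$, and $h(r\epsilon)\le r\,h(\epsilon)$ for $1\le r\le1/\epsilon$.

The last lemma translates security into entropy. Parts (a)–(d) are of the same kind as the estimates in [17, 18]. Only part (e) uses tolerance to leakage.

**Lemma 4.** *Under the hypotheses of Theorem 1:*

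- *(a) $H(V|Y,\Pi)\lesssim0$.*
- *(b) $H(V|X,\Pi)\gtrsim L\log q$ and $H(U|Y,\Pi)\gtrsim L\log q$.*
- *(c) $I(X;Y|U,\Pi)\lesssim(N-L)\log q$.*
- *(d) $H(U|A,\Pi)\lesssim0$ and $H(V|B,\Pi)\lesssim0$.*
- *(e) $\sum_kI(A_k;U|Y,\Pi)\lesssim0$.*

*Proof.* (a) This is Fano's inequality.

(b) Alice's simulated view is independent of $\mathbf v$. Bob's simulated view is independent of the slopes $\mathbf u$, because $V$ is. Apply Lemma 1 to $\mathbf v$ and to $\mathbf u$.

(c) We first show that $\Pi$ is nearly independent of $U$. Let $\sigma_A(U)$ and $\sigma_B(V)$ be the laws of the two simulated transcripts. By (1) and (2),

$$\mathbb E\|\sigma_A(U)-\sigma_B(V)\|\le2\epsilon.$$

Let $U''$ be an independent uniform tuple of lines. For each $j$, let $U'_j$ be the line through $V_j$ whose slope is one more than that of $U''_j$. Let $V'_j$ be the intersection of $U'_j$ and $U''_j$.

Each of the pairs $(U',V)$, $(U',V')$ and $(U'',V')$ has the law of $(U,V)$. For the first pair, the slopes are uniform and independent of $V$. For the other two, the intercepts of $U'$, the intercepts of $U''$ and the slopes of $U''$ are independent and uniform, and the first coordinate of $V'_j$ is the difference of the two intercepts.

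Following the path $U,V,U',V',U''$ gives $\mathbb E\|\sigma_A(U)-\sigma_A(U'')\|\le8\epsilon$. Thus $(U,\Pi)$ is within $9\epsilon$ of a product distribution with $U$ uniform. By Lemma 1, $H(U|\Pi)\gtrsim2L\log q$. On the other hand, (a) gives

$$H(U|Y,\Pi)\le H(U|V)+H(V|Y,\Pi)\lesssim L\log q.$$

So $I(U;Y|\Pi)\gtrsim L\log q$. Since $U$ is part of $X$, we have $I(X;Y|U,\Pi)=I(X;Y|\Pi)-I(U;Y|\Pi)$. Lemma 2 now gives (c).

(d) Use fresh coins to draw $U'$ from the law of $U$ given $(A,\Pi)$. By Lemma 2 with $S=\emptyset$, the triple $(U',Y,\Pi)$ has the law of $(U,Y,\Pi)$. Hence, except with probability $2\epsilon$, the points $\hat V$ lie on both $U$ and $U'$, and these tuples agree at $\mathbf v$.

Generate $(U,U')$ in the same way from Alice's simulated view. The tuples then disagree at $\mathbf v$ with probability at most $3\epsilon$, and they are independent of $\mathbf v$. Two distinct tuples disagree at a uniform $\mathbf v$ with probability at least $1/2$. So $\Pr(U\ne U')$ is at most $6\epsilon$ in the simulation, and at most $7\epsilon$ in the protocol. Fano's inequality gives

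$$H(U|A,\Pi)=H(U|A,\Pi,U')\lesssim0.$$

Similarly, draw $V'$ from the law of $\hat V$ given $(B,\Pi)$. By Lemma 2 with $S=[N]$, both $\hat V$ and $V'$ lie on $U$ except with probability $2\epsilon$. In that case each $\hat V_j-V'_j$ is a multiple of $(1,u_j)$. In Bob's simulation, $(\hat V,V')$ is independent of $\mathbf u$. For fixed $\hat V\ne V'$, the condition then holds with probability at most $1/2$. As before, $\Pr(\hat V\ne V')\le7\epsilon$. So $\Pr(V\ne V')\le8\epsilon$, and $H(V|B,\Pi)\lesssim0$.

(e) In the simulation (2) with $\phi=A_k$, the simulated view and leak are independent of $U$ given $V$. The variable $A_k$ takes only $q^2$ values. Two applications of Lemma 1 give

$$H(A_k|Y,\Pi,V,U)\ge H(A_k|Y,\Pi,V)-O(h(\epsilon)\log q).$$

A third application replaces $V$ on the right by $\hat V$, which is a function of $(Y,\Pi)$. The left side is at most $H(A_k|Y,\Pi,U)$. Hence $I(A_k;U|Y,\Pi)=O(h(\epsilon)\log q)$. Sum over $k$. ∎

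Mutual information is nonnegative, so for small enough $\epsilon$ part (c) implies

$$L\le\big(1+O(h(\epsilon))\big)N,\qquad \eta=O\big(h(\epsilon)N\log q\big).\tag{5}$$

Now draw $\tilde X$ from the law of $X$ given $(Y,U,\Pi)$, conditionally independently of $X$. It contains the same input $U$, and its lines $\tilde A_k$ pass through the points $B_k$. Since $V$ is a function of $(X,Y)$,

$$
\begin{aligned}
I(V;\tilde X|X,\Pi)&\le I(Y;\tilde X|X,\Pi)\\
&=H(\tilde X|X,\Pi)-H(\tilde X|Y,U,\Pi)\\
&\le I(\tilde X;Y|U,\Pi)=I(X;Y|U,\Pi).
\end{aligned}
$$

Together with Lemma 4(b) and (c), this gives

$$H(V|X,\tilde X,\Pi)\gtrsim(2L-N)\log q.\tag{6}$$

We first illustrate the use of (6) in an idealized case.

#### 4.3.1 $\epsilon=0$ and Every Line Moves

Suppose that $\tilde A_k\ne A_k$ always held for every $k$. Intersecting the lines would give $B$, and by Lemma 4(d), $(B,\Pi)$ determines $V$. The left side of (6) would vanish, so $2L\le N$.

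In a real protocol some lines stay fixed. Their positions may depend on the secrets of both parties. The next argument shows that they cost only a constant number of bits per instance.

#### 4.3.2 Arbitrary Protocols, Large $q$

Define

$$Q=\{k:\tilde A_k\ne A_k\},\qquad Z=(Q,B_Q,A_{\bar Q}).$$

We will apply Lemma 3 to $(U,V)$ with $W=(Z,\Pi)$, after bounding each of its three information terms.

*The first bound.* For $k\in Q$, the point $B_k$ is the intersection of $A_k$ and $\tilde A_k$. So $(U,Z)$ is a function of $(X,\tilde X)$, and (6) gives

$$H(V|U,Z,\Pi)\gtrsim(2L-N)\log q.\tag{7}$$

*The second bound.* Let $Z_k=A_k$ if $k\notin Q$, and $Z_k=\bot$ otherwise. Fix $(Y,U,\Pi)$, and let $p$ be the conditional law of $A_k$. Then $Z_k$ equals a line $\ell$ with probability $p(\ell)^2$. Put $\beta=\max_{0<s\le1}s\log(1/s)=(\log e)/e$. The lines contribute

$$\sum_\ell p(\ell)^2\log\frac1{p(\ell)^2}=2\sum_\ell p(\ell)\Big(p(\ell)\log\frac1{p(\ell)}\Big)\le2\beta$$

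to the entropy of $Z_k$. The symbol $\bot$ contributes at most $\beta$. Thus, whatever the size of the field,

$$H(Z_k|Y,U,\Pi)\le3\beta<1.6.$$

The lines $A_k$ and $\tilde A_k$ are independent and identically distributed given $(Y,U,\Pi)$. Therefore

$$I(Z_k;U|Y,\Pi)\le I(A_k,\tilde A_k;U|Y,\Pi)\le2I(A_k;U|Y,\Pi).$$

The variables $Y,Z_1,\dots,Z_N$ determine $Z$. Summing over $k$ and using Lemma 4(e), we get $H(Z|Y,\Pi)\lesssim1.6N$. By Lemma 4(a) and (b),

$$
\begin{aligned}
H(U|V,Z,\Pi)&\ge H(U|Y,\Pi)-H(V|Y,\Pi)-H(Z|Y,\Pi)\\
&\gtrsim L\log q-1.6N.
\end{aligned}\tag{8}
$$

*The third bound.* We have $(Z,\Pi)=(Q,T_Q)$. Lemma 2 does not apply directly, because $Q$ is random. Fix $S$ and $t$. The law of $(X,Y)$ given $T_S=t$ is a product distribution. Conditioning further on $Q=S$ multiplies each probability by at most $1/\Pr(Q=S\mid T_S=t)$. Mutual information is at most the relative entropy to any product distribution, so

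$$I(X;Y\mid Q=S,T_S=t)\le\log\frac{\Pr(T_S=t)}{\Pr(Q=S,T_S=t)}.$$

Averaging and applying Jensen's inequality gives

$$I(X;Y|Z,\Pi)\le\log\sum_{S\subseteq[N]}\sum_t\Pr(T_S=t)=N.$$

By Lemma 4(a),

$$I(U;V|Z,\Pi)\le I(X;Y|Z,\Pi)+H(V|Y,\Pi)\lesssim N.\tag{9}$$

Substitute (7), (8) and (9) into (4), and use $\log(2q-1)\le\log q+1$. The result is

$$(2L-N)\log q\lesssim2.6N+L.$$

By (5), this implies

$$L\le\Big(\frac12+\frac{1.8}{\log q}+O(h(\epsilon))\Big)N,$$

which gives the first term in (3).

#### 4.3.3 Arbitrary Protocols, Arbitrary $q$

For the second term, we apply Lemma 3 to the source instances. Let $W_k=(U,\Pi,B_1,\dots,B_{k-1})$. The chain rule and Lemma 4(c) give

$$\sum_kI(A_k;B_k|W_k)\le\sum_kI(X;B_k|W_k)=I(X;B|U,\Pi)\lesssim(N-L)\log q.$$

Parts (b) and (d) give

$$\sum_kH(B_k|A_k,W_k)\ge H(B|X,\Pi)\ge H(V|X,\Pi)-H(V|B,\Pi)\gtrsim L\log q.$$

The pair $(B_k,W_k)$ is a function of $(Y,U,\Pi)$. Parts (e), (b) and (d) therefore give

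$$
\begin{aligned}
\sum_kH(A_k|B_k,W_k)&\ge\sum_kH(A_k|Y,U,\Pi)\gtrsim\sum_kH(A_k|Y,\Pi)\\
&\ge H(A|Y,\Pi)\ge H(U|Y,\Pi)-H(U|A,\Pi)\gtrsim L\log q.
\end{aligned}
$$

Apply the one-line case of Lemma 3 to each $(A_k,B_k,W_k)$ and sum. We obtain

$$2L\log q\lesssim(N-L)\log q+N\log c_q.$$

With (5), this gives the second term in (3) and proves Theorem 1. ∎

## 5 Optimal OLE Combiners

### 5.1 Combiners: Main Result

**Theorem 2.** *Let $t=t_A+t_B$ satisfy $1\le t<n$. For a suitable absolute constant $C$ and all $\epsilon\le1/C$, the following hold.*

1. *Every $(n,m,t_A,t_B,\epsilon)$ combiner satisfies*
$$L\le\big(\rho_q+C\,h(\epsilon)\big)\,m\,(n-t+1).$$
2. *If $q\ge2n$, packed sharing achieves $L=m\lfloor(n-t+1)/2\rfloor$ with $\epsilon=0$.*
3. *Suppose that $\log q\ge5mn$ and $h(\epsilon)<1/(10Cmn)$. If $m=1$ or $n-t$ is odd, then the value in part 2 is exactly optimal.*

### 5.2 Observations

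1. For fixed $n$, part 1 holds uniformly in $m$. Calling the candidates many times does not remove the factor of two.

2. The large field in part 3 is needed only to determine the exact integer. For $q\ge2n$, the rates in parts 1 and 2 differ by $O(1/n+1/\log q+h(\epsilon))$.

### 5.3 Proof of Theorem 2

*Part 1.* By the symmetry in Section 3.1, and after enlarging $C$, we may assume that $t_B\ge1$. Choose disjoint sets $S_A$ and $S_B$ of candidates, of sizes $t_A$ and $t_B-1$.

Define a new protocol as follows. Alice samples the instances of $S_A$ herself and sends Bob his points. Bob samples the instances of $S_B$ and sends Alice her lines. They then run the combiner. This protocol consumes only $N=m(n-t+1)$ instances.

Alice's new view is equivalent to her original view together with the leakage of $S_A$. Bob's new view, together with any one remaining line $A_k$, is determined by his original view and the leakage of $t_B$ candidates. So Theorem 1 applies.

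*Part 2.* This is the known construction from Section 2.1. It suffices to treat $m=1$ and repeat. Fix distinct field elements $P_1,\dots,P_n,P'_1,\dots,P'_L$. Alice chooses $f_u,f_w$ and Bob chooses $f_v$, all uniformly subject to

$$\deg f_u<L+t_B,\qquad\deg f_v<L+t_A,\qquad\deg f_w<n,$$

$$f_u(P'_j)=u_j,\qquad f_v(P'_j)=v_j,\qquad f_w(P'_j)=w_j.\tag{10}$$

Through candidate $k$, Bob obtains $f(P_k)$, where $f=f_uf_v+f_w$. Since $2L+t-2<n$, he can interpolate $f$ and evaluate it at the $P'_j$.

Given the inputs, $f_u$ and $f_v$, the polynomial $f$ is uniform subject to Bob's outputs. The leak to Bob adds $t_B$ values of $f_u$, which are uniform. It also adds values of $f_w$, which he can then compute himself. The leak to Alice consists of $t_A$ uniform values of $f_v$. Both views can therefore be simulated perfectly.

*Part 3.* We have $N\le mn$, so part 1 gives $L<N/2+0.4+0.1$. Hence $L\le\lfloor N/2\rfloor$. In the stated cases, this equals the value in part 2. ∎

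## 6 The Capacity of Correlation Extraction

### 6.1 Correlation Extractors: Main Result

**Theorem 3.** *Let $\tau=\tau_A+\tau_B$ satisfy $0<\tau<1$. For every prime power $q$,*

$$\frac{1-\tau}{2}-O\Big(\frac1{\log q}\Big)\ \le\ \mathsf C_q(\tau_A,\tau_B)\ \le\ \rho_q\,(1-\tau),$$

*with an absolute implied constant. In particular, $\mathsf C_q(\tau_A,\tau_B)\to(1-\tau)/2$ as $q\to\infty$.*

Rate one is achievable without leakage. Since $\rho_q<0.83$, the capacity is discontinuous at $(0,0)$ over every field.

### 6.2 Proof of Theorem 3

#### 6.2.1 Converse

Given one party's half of an instance, one field element determines the other half. An extractor is therefore a single-use combiner with $t_A=\lfloor\tau_An\rfloor$ and $t_B=\lfloor\tau_Bn\rfloor$. Apply Theorem 2 and let $n\to\infty$.

#### 6.2.2 Achievability

We follow the method of [10, 13], which combines multiplicative codes with the small-bias masking of Dodis and Smith [24]. The random scaling of coordinates is from [13]. We use two published facts.

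- There is an absolute constant $d>0$ such that, for all $q$ and $g$, some curve of genus $g$ over $\mathbb F_q$ has at least $dg\log q$ rational points [25].
- Let $G$ be a divisor whose support avoids $s$ given rational points. Evaluation of the Riemann–Roch space $\mathcal L(G)$ at these points is injective if $\deg G<s$. It is surjective if $\deg G\ge s+2g-1$ [26].

Set

$$g=\Big\lceil\frac{2n}{d\log q}\Big\rceil,\qquad r_A=\Big\lceil\tau_An+\frac{2n}{\log q}\Big\rceil,\qquad r_B=\Big\lceil\tau_Bn+\frac{2n}{\log q}\Big\rceil,$$

$$L=\Big\lfloor\frac{n+1-r_A-r_B-4g}{2}\Big\rfloor .$$

This $L$ has the claimed rate, and we may assume that $L\ge1$.

Take a curve as above, with distinct rational points $P_1,\dots,P_n,P'_1,\dots,P'_L$. By weak approximation, there are divisors $G_u,G_v$ avoiding these points with

$$\deg G_u=L+r_B+2g-1,\qquad\deg G_v=L+r_A+2g-1.$$

Their degrees sum to less than $n$. The parties choose $f_u\in\mathcal L(G_u)$, $f_v\in\mathcal L(G_v)$ and $f_w\in\mathcal L(G_u+G_v)$ uniformly subject to (10). Write $\mathbf f_u,\mathbf f_v,\mathbf f_w$ for the vectors of their values at $P_1,\dots,P_n$.

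Write the instances as $(\mathbf a,\mathbf b)$ and $(\mathbf x,\mathbf y)$, where $\mathbf y=\mathbf a*\mathbf x+\mathbf b$. Bob sends uniform vectors $\lambda,\mu\in(\mathbb F_q\setminus\{0\})^n$, together with

$$M_1=\mu*\mathbf f_v-\mathbf x.$$

Alice replies with

$$M_2=\lambda*\mathbf f_u-\mathbf a,\qquad M_3=\lambda*\mu*\mathbf f_w+\mathbf a*M_1-\mathbf b.$$

Bob computes

$$\mathbf y+M_2*\mu*\mathbf f_v+M_3=\lambda*\mu*(\mathbf f_u*\mathbf f_v+\mathbf f_w).\tag{11}$$

He recovers $f=f_uf_v+f_w$ and evaluates it at the $P'_j$.

Given everything except $f_w$ and $M_3$, the function $f$ is uniform subject to Bob's outputs. By (11), $M_3$ is determined by $f$ and the rest of his view. For security against Bob, it therefore suffices to show that, for fixed inputs, $M_2$ is nearly uniform given $(B,\phi,\lambda)$.

Let $\mathcal N\subseteq\mathbb F_q^n$ be the evaluation code of $\mathcal L(G_u-\sum_jP'_j)$. The vector $\mathbf f_u$ is uniform on a coset of $\mathcal N$. By surjectivity, any $r_B$ coordinates of $\mathcal N$ are independent.

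Fix $(B,\phi,\lambda)$, and let $p$ be the conditional law of $\mathbf a$. At a nonzero frequency $\chi$, the Fourier coefficient of the law of $M_2$ has modulus

$$|\hat p(\chi)|\,\mathbf 1[\lambda*\chi\in\mathcal N^\perp].$$

Suppose that $\chi$ has weight $s$. Over the choice of $\lambda$, the vector $\lambda*\chi$ is uniform among the $(q-1)^s$ vectors with that support. None of them lies in $\mathcal N^\perp$ if $s\le r_B$, and at most $q^{s-r_B}$ do otherwise. Hence

$$\Pr(\lambda*\chi\in\mathcal N^\perp)\le q^{-r_B}\Big(\frac q{q-1}\Big)^{s}\le2^nq^{-r_B}.$$

Given $B$, the vector $\mathbf a$ is uniform, and $\phi$ divides its range into at most $q^{\tau_Bn}$ cells. By Parseval's identity,

$$\mathbb E\sum_\chi|\hat p(\chi)|^2=q^n\,\mathbb E\sum_{\mathbf a}p(\mathbf a)^2\le q^{\tau_Bn}.$$

Let $\delta$ be the average distance of $M_2$ from uniform. Since $\lambda$ is independent of the instances, the Cauchy–Schwarz inequality gives

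$$4\delta^2\le2^nq^{\tau_Bn-r_B}\le2^{-n}.$$

The same argument, with $\mu,\mathbf x,G_v,r_A$, shows that $M_1$ is within $2^{-n/2}$ of uniform given $A$, $\mu$ and the leak to Alice. This gives her simulator. The protocol is thus an extractor with $\epsilon\le2^{-n/2}$. ∎

## 7 Conclusion

Protecting against one leak at an unknown position costs a constant fraction of all OLE instances. Over large fields that fraction tends to one half, so neither interaction nor nonlinear processing improves on the rate of packed secret sharing. This determines the large-field capacity of correlation extraction and the exact optimum for single-use combiners over sufficiently large fields.

Two questions remain open. For OT with one leak, we have only placed the optimal rate between $1/2$ and $0.806$. For multi-use combiners with $n-t_A-t_B$ even, the large-field bounds on $L/m$ differ by $1/2$.

## Appendix A: Malicious Adversaries

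The converses also hold for protocols with error $\epsilon$ in the standard simulation-based malicious model. A corresponding observation for OT appears in [18].

Consider an adversary who follows the protocol and only observes the leaky instances. Alice's simulator receives no output from the ideal functionality, so it satisfies (1).

Bob's simulator may submit some $\mathbf v^*\ne\mathbf v$, or submit nothing. The view that it produces must nevertheless give the correct $V$ with probability at least $1-2\epsilon$. Since $U$ is uniform, a simulator that does not submit $\mathbf v$ guesses $V$ with probability at most $1/2$. It therefore submits $\mathbf v$ except with probability $4\epsilon$. Answering every submission with the second coordinates of $V$ gives a simulator for (2) with error $5\epsilon$. The converses in Theorems 1–3 follow with a larger constant $C$.
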